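\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\fpd}{fpd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Repr}{rep}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\rank}{rank}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The Frobenius-Perron Trichotomy for Quivers]
{A Short Proof of the \\ Frobenius-Perron Trichotomy for Quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang and Zhou characterized the representation type of an acyclic
quiver by the Frobenius-Perron dimensions arising from monoidal
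structures on its derived category. We give a short proof of their
theorem, based on the Euler form.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec0}

We work over an algebraically closed field $\Bbbk$ of any
characteristic. Quivers need not be connected, and $\Repr(Q)$ is
the category of finite dimensional representations of a quiver $Q$.

Chen-Gao-Wicks-Zhang-Zhang-Zhu \cite{CG1} carried the
Frobenius-Perron dimension $\fpd$ over from fusion categories to
endofunctors of linear categories. They showed that its value on the
suspension of $D^b(\Repr(Q))$ detects the representation type of
$Q$. Zhang-Zhou \cite{ZZ} then considered the numbers
$\fpd(M):=\fpd(M\otimes-)$, where $\otimes$ is an arbitrary monoidal
triangulated structure on $D^b(\Repr(Q))$
[Definition \ref{def1.1}].

\begin{definition} \cite[Definition 0.2]{ZZ}
\label{def0.1}
A monoidal triangulated structure is
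\begin{enumerate}
\item[(1)]
{\it $\fpd$-finite} if every object has finite $\fpd$, and
{\it $\fpd$-infinite} otherwise;
\item[(2)]
{\it $\fpd$-tame} if it is $\fpd$-infinite, but every indecomposable
object has finite $\fpd$;
\item[(3)]
{\it $\fpd$-wild} if some indecomposable object has infinite $\fpd$.
\end{enumerate}
\end{definition}

The purpose of this paper is to simplify the proof of their
trichotomy theorem.

\begin{theorem} \cite[Theorem 0.3]{ZZ}
\label{thm0.2}
For a finite acyclic quiver $Q$, consider all monoidal triangulated
structures on $D^b(\Repr(Q))$.
\begin{enumerate}
\item[(1)]
These conditions are equivalent: $Q$ has finite type; all structures
are $\fpd$-finite; some structure is $\fpd$-finite.
\item[(2)]
An $\fpd$-tame structure exists exactly when $Q$ is tame. For tame
$Q$, an $\fpd$-wild structure exists as well.
\item[(3)]
All structures are $\fpd$-wild exactly when $Q$ is wild.
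\item[(4)]
For tame or wild $Q$, all structures are $\fpd$-infinite.
\end{enumerate}
\end{theorem}

The only earlier proof that we know is the one in \cite{ZZ}. It has
two substantial steps, and we replace both.

{\it Constructing brick sets}.
In \cite[Lemmas 4.3--4.5]{ZZ}, infinite brick sets are obtained from
strict wildness for wild quivers, and from tilting theory and
separate constructions in types $\widetilde{\mathbb A}$ and
$\widetilde{\mathbb D}\widetilde{\mathbb E}$ for tame ones. We use
one dimension count for all types [Lemma \ref{lem2.2}]. It combines
Tits' count of orbits \cite{Ga} with Schofield's count of
subrepresentations \cite{Sc}. Its conclusion is familiar from the
theory of Schur roots and stability \cite{Ka, Sc, Ki}, but we do not
need that theory.

{\it Finiteness in the tame case}.
This is the longest step of the original proof, running from
Lemma 6.7 to Theorem 6.11 of \cite{ZZ}. It takes place on a domestic
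weighted projective line. It uses the Auslander-Reiten quiver of
vector bundles, estimates on their degrees, Serre duality, and the
list of bricks in a tube from \cite{CG2}. We use the same tensor
product, but none of these four tools. The Euler form bounds the
rank of a brick, the number of bundles in a brick set, and the
extensions inside a brick set [Lemma \ref{lem3.3}]. The entries of
the relevant matrices are then bounded by subadditivity of the total
dimension of $\Ext^*$ [Lemma \ref{lem3.4}].

Several ideas are retained from \cite{ZZ}: the two monoidal
structures in part (2), the objects of infinite $\fpd$ in
Proposition \ref{pro2.3}, the use of line bundle filtrations, and
the division into two cases in Theorem \ref{thm3.5}. The passage to
diagonal blocks goes back to \cite[Lemma 6.1]{CG1}. Miyamoto
\cite[Section 3]{Mi} has used the Tits form, strongly connected
components and tops of uniserial objects to bound the spectral radii
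of $\Ext$-quivers of brick sets, which here corresponds to the
object $M=\one[1]$.

Section 1 fixes definitions. Section 2 deals with finite type and
with all the infinite values of $\fpd$. Section 3 proves finiteness
in the tame case, and Section 4 deduces Theorem \ref{thm0.2}. The
classical results that we quote on quivers and weighted projective
lines are stated in Lemmas \ref{lem2.1}, \ref{lem3.1} and
\ref{lem3.2}. No result of \cite{ZZ} is used.

\section{Basic definitions}
\label{sec1}

Let $\T=D^b(\mathcal{H})$, where $\mathcal{H}$ is a hereditary
abelian category with finite dimensional $\Hom$ and $\Ext^1$ spaces.
Each object of $\T$ is a finite direct sum of shifts of
indecomposable objects of $\mathcal{H}$. Hence
$$h(X,Y):=\sum_{i\in\Z}\dim\Hom(X,Y[i])$$
is finite for all $X,Y\in\T$. In each variable, $h$ is invariant
under shifts and {\it subadditive}: its value on one term of an
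exact triangle is at most the sum of its values on the other two.

A {\it monoidal triangulated structure} on $\T$ is a $\Bbbk$-linear
monoidal structure $(\otimes,\one)$ that is exact in each variable,
with the usual sign rule for suspensions
\cite[Definition 1.1(3)]{ZZ}. In particular,
$M[s]\otimes Y[t]\cong(M\otimes Y)[s+t]$.

\begin{definition} \cite{CG1, ZZ}
\label{def1.1}
Fix such a structure and an object $M\in\T$.
\begin{enumerate}
\item[(1)]
A {\it brick} is an object with endomorphism ring $\Bbbk$. A
{\it brick set} is a set of bricks, possibly infinite, with no
nonzero morphisms between distinct members.
\item[(2)]
For a finite nonempty brick set $\phi$, let $A(\phi,M)$ be the
matrix whose entry in row $X\in\phi$ and column $Y\in\phi$ is
$\dim\Hom(X,M\otimes Y)$. The {\it graph} of $(\phi,M)$ has vertex
set $\phi$, and an arrow $X\to Y$ when this entry is nonzero.
\item[(3)]
Writing $\rho$ for the spectral radius, put
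$\fpd(M):=\sup_{\phi}\rho(A(\phi,M))$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem1.2}
Let $M$ and $\phi$ be as above, and put $A=A(\phi,M)$.
\begin{enumerate}
\item[(1)]
$\rho(A)$ is at most the largest column sum of $A$.
\item[(2)]
If $\rho(A)>0$, then $\rho(A)=\rho(A(\psi,M))$ for some
$\psi\subseteq\phi$ whose graph is strongly connected and has at
least one arrow.
\item[(3)]
Suppose that an infinite brick set has a member $B$ such that
$\Hom(B,M\otimes X)$ and $\Hom(X,M\otimes B)$ are nonzero for every
other member $X$. Then $\fpd(M)=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The largest column sum is an operator norm of $A$.

(2) For a suitable ordering of $\phi$, the matrix $A$ is block
triangular, with diagonal blocks given by the strongly connected
components of the graph.

(3) Let $\phi$ consist of $B$ and $m$ other members. The nonnegative
matrix $A^2$ has a diagonal entry at least $m$, so
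$\rho(A)^2=\rho(A^2)\geq m$.
\end{proof}

\section{Brick sets of quiver representations}
\label{sec2}

In this section $Q=(Q_0,Q_1,s,t)$ is a finite acyclic quiver and
$\T=D^b(\Repr(Q))$. Dimension vectors identify $K_0(\T)$ with
$\Z^{Q_0}$. The Euler form
$\langle[X],[Y]\rangle=\sum_i(-1)^i\dim\Hom(X,Y[i])$ is then given by
$$\langle d,e\rangle=\sum_{i\in Q_0}d_ie_i
-\sum_{\alpha\in Q_1}d_{s(\alpha)}e_{t(\alpha)}.$$
Put $q(d)=\langle d,d\rangle$. We recall the classification of
quivers by representation type.

\begin{lemma} \cite{Ga, DF, Na}, \cite[Chapter VII]{ASS}
\label{lem2.1}
\begin{enumerate}
\item[(1)]
$Q$ has finite, tame or wild type according as $q$ is positive
definite, positive semidefinite but not definite, or indefinite.
\item[(2)]
If $Q$ is connected and tame, then its underlying graph is an
extended Dynkin diagram, and the zeros of $q$ form an infinite
cyclic group $\Z\delta$.
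\end{enumerate}
\end{lemma}

As for any semidefinite form, when $Q$ is tame we have
\begin{equation}
\label{E2.1.1}\tag{E2.1.1}
q(d)=0\quad\Longrightarrow\quad
\langle d,e\rangle+\langle e,d\rangle=0\ \text{ for all } e.
\end{equation}

\begin{lemma}
\label{lem2.2}
If $Q$ is tame {\rm(}respectively, wild{\rm)}, then $\Repr(Q)$ has
an infinite brick set whose members share a dimension vector $d$
with $q(d)=0$ {\rm(}respectively, $q(d)<0${\rm)}.
\end{lemma}

\begin{proof}
Replacing coordinates by their absolute values does not increase
$q$. So by Lemma \ref{lem2.1}(1) there is a nonzero dimension vector
$d$ with $q(d)=0$ (respectively, $q(d)<0$). Choose one with
$\sum_i d_i$ minimal. If $d=e+f$ with $e,f$ nonzero dimension
vectors, then $q(e),q(f)>0$ (respectively, $\geq0$). In both cases,
\begin{equation}
\label{E2.2.1}\tag{E2.2.1}
\langle e,f\rangle+\langle f,e\rangle=q(d)-q(e)-q(f)<0.
\end{equation}

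Let
$W=\prod_{\alpha}\Hom_\Bbbk(\Bbbk^{d_{s(\alpha)}},\Bbbk^{d_{t(\alpha)}})$
be the space of representations of dimension vector $d$. For
$d=e+f$, consider the pairs consisting of a point of $W$ and a
subrepresentation of dimension vector $e$. They form a vector bundle
over a product of Grassmannians. The base has dimension
$\sum_i e_if_i$, and each fiber has codimension
$\sum_\alpha e_{s(\alpha)}f_{t(\alpha)}$ in $W$. The total space
therefore has dimension $\dim W+\langle e,f\rangle$. It follows
that, on a dense open subset $W^\circ\subseteq W$, a
subrepresentation of dimension vector $e$ can occur only if
$\langle e,d-e\rangle\geq0$.

Suppose that a morphism between two points of $W^\circ$ is neither
zero nor invertible. Its image and kernel have nonzero dimension
vectors $e$ and $f$ with $e+f=d$. Then $\langle e,f\rangle\geq0$ and
$\langle f,e\rangle\geq0$, contrary to \eqref{E2.2.1}. As $\Bbbk$ is
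algebraically closed, representatives of the isomorphism classes
meeting $W^\circ$ form a brick set.

These classes are orbits of $\prod_i GL_{d_i}(\Bbbk)$. Scalars act
trivially, so each orbit has dimension at most
$\sum_i d_i^2-1=\dim W+q(d)-1<\dim W$. Hence infinitely many orbits
meet $W^\circ$.
\end{proof}

The {\it vertex-wise} tensor product on $\Repr(Q)$ is given by
$(X\otimes Y)_i=X_i\otimes_\Bbbk Y_i$ and
$(X\otimes Y)_\alpha=X_\alpha\otimes_\Bbbk Y_\alpha$. It is exact in
each variable, so it induces a monoidal triangulated structure on
$\T$. The next proposition corresponds to
\cite[Corollary 4.10 and Lemmas 4.6, 6.4, 6.6]{ZZ}.

\begin{proposition}
\label{pro2.3}
Consider the monoidal triangulated structures on $\T$.
\begin{enumerate}
\item[(1)]
If $Q$ has finite type, they are all $\fpd$-finite.
\item[(2)]
If $Q$ is tame, they are all $\fpd$-infinite, and the vertex-wise
one is $\fpd$-wild.
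\item[(3)]
If $Q$ is wild, they are all $\fpd$-wild.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $X_1,\dots,X_n$ be the indecomposable representations. A
brick set consists of distinct objects of the form $X_i[m]$. So each
column sum of $A(\phi,M)$ is at most
$\max_j\sum_i h(X_i,M\otimes X_j)$, which is independent of $\phi$.
Apply Lemma \ref{lem1.2}(1).

For the other two parts, take an infinite brick set $\Phi$ of
dimension vector $d$ as in Lemma \ref{lem2.2}.

(2) Let $i$ be a source of the full subquiver on the support of $d$.
Let $P$ and $S$ be the indecomposable projective and the simple
representation at $i$. Since $Q$ is acyclic, $P$ is a brick, and
$\Phi\cup\{P[2]\}$ is a brick set because $\Repr(Q)$ is hereditary.
We have $\langle[P],d\rangle=d_i>0$, so $\langle d,[P]\rangle<0$ by
\eqref{E2.1.1}. Thus
$$\Hom(P[2],X[2])\neq0\quad\text{and}\quad\Hom(X,P[1])\neq0
\qquad\text{for all } X\in\Phi.$$
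Lemma \ref{lem1.2}(3), with $B=P[2]$, gives
$\fpd(\one[2]\oplus\one[-1])=\infty$ for every structure.

For the vertex-wise structure and $X,Y\in\Phi$, we have
$S\otimes Y\cong S^{\oplus d_i}$, and $\Hom(X,S)\neq0$ by the choice
of $i$. So $\fpd(S)=\infty$ by Lemma \ref{lem1.2}(3).

(3) Write $\one=U_1\oplus\dots\oplus U_m$ with each $U_j$
indecomposable. Every $Y\in\Phi$ is indecomposable, so
$Y\cong U_j\otimes Y$ for some $j$. After passing to an infinite
subset of $\Phi$, we may use the same $j$ for all $Y$. For
$X,Y\in\Phi$ we then have
$$\dim\Hom(X,U_j[1]\otimes Y)=\dim\Ext^1(X,Y)\geq-q(d)>0.$$
So $\fpd(U_j[1])=\infty$ by Lemma \ref{lem1.2}(3).
\end{proof}

\section{Domestic weighted projective lines}
\label{sec3}

Let $\X$ be a weighted projective line in the sense of
Geigle-Lenzing \cite{GL}, with structure sheaf $\OO$ and largest
weight $p$. The category $\coh(\X)$ consists of the finitely
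generated graded modules over a commutative graded algebra $R$,
modulo those of finite length. The {\it line bundles} are the degree
shifts $\OO(\vec v)$. A sheaf is {\it torsion} if it has finite
length, and $\ell$ denotes the length.

The derived tensor product of sheaves, written $\otimes$, is a
monoidal triangulated structure on $D^b(\coh(\X))$ with unit $\OO$.
We need only the following basic properties, which hold for all
weights.

\begin{lemma} \cite[Sections 1 and 2]{GL}, \cite{CK}
\label{lem3.1}
\begin{enumerate}
\item[(1)]
$\coh(\X)$ is hereditary, with finite dimensional $\Hom$ and
$\Ext^1$ spaces. An indecomposable sheaf is either a vector bundle
or a torsion sheaf supported at one point of $\mathbb{P}^1$.
\item[(2)]
If $V$ is a bundle and $T$ is torsion, then
$\Hom(T,V)=0=\Ext^1(V,T)$. If $T,T'$ are torsion with disjoint
supports, then $h(T,T')=0$ and $T\otimes T'=0$.
\item[(3)]
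The rank is additive and vanishes exactly on torsion sheaves. A
bundle of rank $m$ has a filtration whose factors are $m$ line
bundles. Given two line bundles, some line bundle embeds in both.
\item[(4)]
Each point supports at most $p$ simple sheaves. An indecomposable
torsion sheaf is uniserial, is determined by its top and its length,
and is the cokernel of an embedding of line bundles.
\item[(5)]
If $L$ is a line bundle and $S$ is simple, then
$\dim\Hom(L,S)\leq1$. If $S$ is supported at a point of weight one,
then $\Hom(\OO,S)$, $\Hom(S,S)$ and $\Ext^1(S,S)$ have dimension
one.
\item[(6)]
Tensoring with a bundle is an exact endofunctor of $\coh(\X)$. It
preserves bundles, and it preserves torsion sheaves supported at a
given point. For a line bundle it is an autoequivalence.
\end{enumerate}
\end{lemma}

The embeddings in parts (3) and (4) are explicit. In (3), take
$\OO(-m\vec c\,)$ with $m\gg0$, where $\vec c$ is the canonical
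element of the grading group. In (4), let $\pi\in R$ be the
homogeneous prime defining the point. Then
$\pi^m:\OO(\vec v-m\deg\pi)\to\OO(\vec v)$ has a uniserial cokernel
of length $m$, and every simple sheaf at the point occurs as its top
for some $\vec v$.

\begin{lemma} \cite[5.4.1]{GL}, \cite{Ha}
\label{lem3.2}
For every acyclic orientation $Q$ of an extended Dynkin diagram,
there are a weighted projective line $\X$ and a triangulated
equivalence $D^b(\Repr(Q))\cong D^b(\coh(\X))$.
\end{lemma}

The lines that occur here are called {\it domestic}. We fix such a
pair $Q$, $\X$ until the end of the section.

\begin{lemma}
\label{lem3.3}
There are integers $r\geq2$ and $b$ with the following properties.
\begin{enumerate}
\item[(1)]
Every brick in $\coh(\X)$ has rank at most $r$.
\item[(2)]
If $X,Y$ belong to one brick set in $\coh(\X)$, then $h(X,Y)\leq2$.
\item[(3)]
A brick set in $\coh(\X)$ contains at most $b$ bundles, and at most
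$p$ torsion sheaves supported at any given point.
\end{enumerate}
\end{lemma}

\begin{proof}
The equivalence identifies $K_0(\coh(\X))$ with $\Z^{Q_0}$ and
preserves the Euler form. Let $S$ be the simple sheaf at a point of
weight one. By Lemma \ref{lem3.1}(5), $[S]\neq0$ and $q([S])=0$. So
$[S]$ is a nonzero multiple of $\delta$ [Lemma \ref{lem2.1}(2)], and
hence $\rank\delta=0$. Together with \eqref{E2.1.1}, this shows that
the rank and $q$ descend to the lattice $\Lambda=\Z^{Q_0}/\Z\delta$.
There $q$ is positive definite, so
$$\Delta:=\{v\in\Lambda\mid q(v)\leq1\}$$
is finite. Put $b=|\Delta|$, and let $r\geq2$ bound the rank on
$\Delta$.

(1) For a brick $X$ we have $q([X])=1-\dim\Ext^1(X,X)\leq1$. So its
class lies in $\Delta$.

(2) The same formula and $q\geq0$ give $h(X,X)\leq2$. For distinct
members $X,Y$ of a brick set, $\langle[X],[Y]\rangle=-h(X,Y)$, and
therefore
\begin{equation}
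\label{E3.3.1}\tag{E3.3.1}
q([X]\pm[Y])=q([X])+q([Y])\mp\bigl(h(X,Y)+h(Y,X)\bigr).
\end{equation}
The upper sign gives $h(X,Y)\leq q([X])+q([Y])\leq2$.

(3) A bundle $X$ in the set has positive rank, hence nonzero class
in $\Lambda$. For any other member $Y$, the lower sign in
\eqref{E3.3.1} gives $q([X]-[Y])\geq q([X])>0$. So the bundles in
the set have distinct classes in $\Delta$. If two indecomposable
torsion sheaves have the same top, then one is a quotient of the
other [Lemma \ref{lem3.1}(4)]. So the torsion members have distinct
tops, and at most $p$ of them lie at any point.
\end{proof}

\begin{lemma}
\label{lem3.4}
Let $N\in\coh(\X)$.
\begin{enumerate}
\item[(1)]
If $N$ is torsion, then $h(X,N\otimes Y)\leq r^2\ell(N)$ for all
bricks $X,Y\in\coh(\X)$.
\item[(2)]
If $N$ is a bundle, there is a constant $c_N$ such that
$h(X,N\otimes Y)\leq c_N$ whenever $X,Y$ belong to one brick set in
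$\coh(\X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $h(X,N\otimes Y)$ is subadditive in each of $X$, $N$ and
$Y$.

(1) If $L,L'$ are line bundles, then $N\otimes L'$ has length
$\ell(N)$, so $h(L,N\otimes L')\leq\ell(N)$ by Lemma
\ref{lem3.1}(2,5,6). By Lemmas \ref{lem3.1}(3,4) and
\ref{lem3.3}(1), each of $X$ and $Y$ either is filtered by at most
$r$ line bundles or is the cone of a map between two line bundles.
Since $r\geq2$, subadditivity in $X$ and $Y$ gives the bound.

(2) By subadditivity in $N$ we may assume that $N$ is a line bundle.
Choose a line bundle $L$ that embeds in both $N$ and $\OO$. The
quotients have rank zero, so they are torsion. By part (1) and Lemma
\ref{lem3.3}(2),
\begin{align*}
h(X,N\otimes Y)
&\leq h(X,Y)+h(X,(\OO/L)\otimes Y)+h(X,(N/L)\otimes Y)\\
&\leq 2+r^2\ell(\OO/L)+r^2\ell(N/L).\qedhere
\end{align*}
\end{proof}

\begin{theorem}
\label{thm3.5}
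If $\X$ is domestic, then $\fpd(M)<\infty$ for every indecomposable
object $M$ of $D^b(\coh(\X))$.
\end{theorem}

\begin{proof}
Write $M=N[n]$ with $N$ an indecomposable sheaf, and let $\phi$ be a
finite brick set in $D^b(\coh(\X))$. By Lemma \ref{lem1.2}(1,2), it
is enough to bound the column sums of $A(\phi,M)$, independently of
$\phi$, when the graph is strongly connected and has an arrow.

Each member of $\phi$ has the form $X[s]$ with $X$ a sheaf; call $s$
its {\it level}. The sheaves on one level form a brick set in
$\coh(\X)$. The entry in row $X[s]$ and column $Y[t]$ is
\begin{equation}
\label{E3.5.1}\tag{E3.5.1}
\dim\Hom(X,(N\otimes Y)[n+t-s])\leq h(X,N\otimes Y).
\end{equation}

Case 1: $N$ is torsion, supported at $x$. Every $Y[t]\in\phi$ is the
target of an arrow, so $N\otimes Y\neq0$. Thus $Y$ is a bundle or is
supported at $x$, and each level has at most $b+p$ members
[Lemma \ref{lem3.3}(3)]. Since $N$ is the cone of a map of line
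bundles, $N\otimes Y$ has cohomology only in degrees $-1$ and $0$.
So the entry in \eqref{E3.5.1} vanishes unless
$n+t-s\in\{-1,0,1\}$, which leaves three levels for each column. By
Lemma \ref{lem3.4}(1), every column sum is at most
$3(b+p)r^2\ell(N)$.

Case 2: $N$ is a bundle. Now $N\otimes Y$ is a sheaf, so an arrow
$X[s]\to Y[t]$ forces $t-s\in\{-n,1-n\}$. If $n\leq0$, no arrow
lowers the level, and if $n\geq1$, no arrow raises it. By strong
connectivity, $\phi$ lies on a single level. As there is an arrow,
$n$ is $0$ or $1$, and the entries are $\dim\Ext^n(X,N\otimes Y)$.

We now apply Lemma \ref{lem3.1}(2,6). For $n=0$ there is no arrow
from a torsion sheaf to a bundle, and for $n=1$ there is none from a
bundle to a torsion sheaf. No arrow joins torsion sheaves at
different points. By strong connectivity again, the sheaves in
$\phi$ are all bundles or are all supported at one point. So
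$|\phi|\leq b+p$ by Lemma \ref{lem3.3}(3), and every column sum is
at most $(b+p)c_N$ by Lemma \ref{lem3.4}(2).
\end{proof}

\section{Proof of Theorem \ref{thm0.2}}
\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm0.2}]
We first construct an $\fpd$-tame structure when $Q$ is tame. The
category $D^b(\Repr(Q))$ is the product of the categories
$D^b(\Repr(Q'))$ over the connected components $Q'$ of $Q$, and each
$Q'$ has finite or tame type. On a factor of finite type, take the
vertex-wise structure. On a tame factor, take the tensor product of
sheaves, transported along the equivalence in Lemma \ref{lem3.2}.
Give the product the componentwise structure.

An indecomposable object $M$ lies in one factor, and so does each
brick. Bricks outside the factor of $M$ contribute zero rows and
columns to $A(\phi,M)$. Hence $\fpd(M)<\infty$ by Proposition
\ref{pro2.3}(1) or Theorem \ref{thm3.5}. The structure is
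$\fpd$-infinite by Proposition \ref{pro2.3}(2), so it is
$\fpd$-tame.

Combining this with Proposition \ref{pro2.3}, we have three cases.
\begin{enumerate}
\item[(a)]
For $Q$ of finite type, all structures are $\fpd$-finite.
\item[(b)]
For $Q$ tame, no structure is $\fpd$-finite, at least one is
$\fpd$-tame, and at least one is $\fpd$-wild.
\item[(c)]
For $Q$ wild, all structures are $\fpd$-wild.
\end{enumerate}
This proves part (4), and those implications in parts (1)--(3) that
start from the type of $Q$. The converses follow because every $Q$
falls under exactly one of (a), (b), (c), and at least one
structure, the vertex-wise one, always exists.
\end{proof}

\end{document}
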